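\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\K{\mathcal K}
\def\M{\mathcal M}
\def\la{\langle}
\def\ra{\rangle}
\def\p{\partial}
\begin{document}

\title[Gibbs dynamics on the line]{The infinite volume limit of the Gibbs dynamics for defocusing Schr\"odinger equations of arbitrary degree on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the defocusing nonlinear Schr\"odinger equation on the real line with Gibbs distributed data, for an arbitrarily large power or an exponential nonlinearity. We show that the dynamics with a space cut-off converges in law when the cut-off is removed, at a polynomial rate and without extracting a subsequence. The limit is independent of the cut-offs and is a stationary Markov process whose paths are global solutions. Convergence in infinite volume was previously known only up to the quintic power.
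\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the thermodynamic limit of the defocusing nonlinear Schr\"odinger equation on $\R$ in thermal equilibrium. The data are rough and unbounded, and the speed of propagation is infinite. It is therefore not clear that the evolution observed near the origin is insensitive to the way the system is cut off at large distances. We will prove that its law is insensitive, however large the degree of the nonlinearity. This produces a canonical dynamics preserving the infinite volume Gibbs measure.

\subsection{The equation with a space cut-off}
We identify $\C$ with $\R^2$. Let $F:\C\to[0,\infty)$ be a radial convex function of class $C^3$ such that, for every $\epsilon>0$,
\begin{equation}\label{growth}
\sum_{j\leq 3}|\nabla^jF(z)|\leq C_\epsilon e^{\epsilon|z|^2}.
\end{equation}
Consider the equation
\begin{equation}\label{nls}
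i\p_tu=Hu+\nabla F(u),\qquad H=1-\p_x^2,\qquad u:\R\times\R\to\C .
\end{equation}
The main example is $F(z)=|z|^{p+1}/(p+1)$ with any $p>2$. In this case $v=e^{it}u$ solves $i\p_tv+\p_x^2v=|v|^{p-1}v$. Another example is $F(z)=\cosh|z|$.

A \emph{cut-off} is a compactly supported $1$-Lipschitz function $\chi:\R\to[0,1]$. Let $\mu_0$ be the law of the continuous random function whose real and imaginary parts are independent centred Gaussian processes with covariance $\frac12e^{-|x-y|}$. The Gibbs measure with cut-off $\chi$ is the probability measure
$$
d\mu_\chi(u)=Z_\chi^{-1}\exp\Big(-\int_\R\chi F(u)\Big)d\mu_0(u).
$$
The corresponding dynamics is easy to construct.

\begin{proposition}\label{cutoff}
For $\mu_\chi$-almost every $u_0$ there is a unique $u\in C(\R^2)$ such that
\begin{equation}\label{duhamel}
u(t)=e^{-itH}u_0-i\int_0^te^{-i(t-t')H}\big(\chi\nabla F(u(t'))\big)dt'.
\end{equation}
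If $u_0$ has law $\mu_\chi$, the law $\mathbf P_\chi$ of $u$ is invariant under time translations.
\end{proposition}

\subsection{Removal of the cut-off}
The space $C(\R^2)$ is endowed with the topology of locally uniform convergence. We write $\la f,g\ra={\rm Re}\int f\bar g$. A \emph{local observable} is a function $\varphi(u)=f(\la u,h_1\ra,\dots,\la u,h_m\ra)$ with $h_j\in C_c^\infty(\R;\C)$ and $f\in C_b^\infty(\R^m;[-1,1])$. We will consider products
\begin{equation}\label{G}
G=\prod_{j=1}^k\varphi_j(u(t_j)).
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm1}
There is a probability measure $\mathbf P$ on $C(\R^2)$ such that $\mathbf P_{\chi_m}\to\mathbf P$ weakly for every sequence of cut-offs $\chi_m$ which is eventually equal to $1$ on each compact set. If $G$ is a product of local observables, there is $C_G$ such that
\begin{equation}\label{rate}
|\mathbf E_\chi G-\mathbf E\,G|\leq C_GL^{-1/100}
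\end{equation}
for all $L\geq1$ and all cut-offs $\chi$ equal to $1$ on $[-L,L]$. The measure $\mathbf P$ is invariant under space and time translations, and $\mathbf P$-almost every $u$ solves \eqref{nls} in the sense of distributions. For every $t$, the law of $u(t)$ is the infinite volume Gibbs measure $\mu=\lim\mu_{\chi_m}$.
\end{theorem}

The Markov property does not in general survive weak limits. Here it does, so the limit is an autonomous evolution on the original phase space.

\begin{theorem}\label{thm2}
Under $\mathbf P$, the process $(u(t))_{t\in\R}$ is Markov. Consequently
$$
(P_t\varphi)(u(0))=\mathbf E[\varphi(u(t))\,|\,u(0)],\qquad t\geq0,
$$
defines a semigroup of Markov operators on $L^2(\mu)$ leaving $\mu$ invariant.
\end{theorem}

On the circle, Gibbs measures for \eqref{nls} and their invariance go back to Lebowitz--Rose--Speer \cite{LRS} and Bourgain \cite{B94}. The infinite volume problem was solved by Bourgain \cite{B00} for $p=3$ and by Bringmann--Staffilani \cite{BS} for $3\leq p\leq5$. They obtain almost sure convergence of periodic solutions as the period tends to infinity. Their proofs use a Gronwall argument on $[-R,R]$, in which an error $R^{-c}$ is amplified at the rate $\sup|u|^{p-1}$. By \cite{BS}, this rate is bounded by $C(\log R)^{2(p-1)/(p+3)}$, which is enough only if $p\leq5$. For larger powers, the compactness method (see \cite{BTT}) was used by Cacciafesta--de Suzzoni \cite{CdS} to obtain a stationary solution along a subsequence of approximations with a space cut-off. That method gives no uniqueness of the limit. For integrable equations on the line, see \cite{KMV,FKV}.

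\begin{remark}
The convergence in Theorem~\ref{thm1} is in law. We do not prove that $u(t)$ is a function of $u(0)$ under $\mathbf P$. Thus the existence of a deterministic flow for $p>5$, a question recorded in \cite{BaLa}, remains open. Our argument also uses that waves can escape to infinity, and it does not cover the periodic approximations of \cite{B00,BS}.
\end{remark}

\subsection{The method}
We do not compare trajectories of two Hamiltonian equations. Instead we insert, at a distance of order $L$ from the origin, a layer with viscosity and noise, balanced so that the Gibbs measure remains invariant. In the presence of the layer, the cut-off behind it has an exponentially small effect.

The main point is that inserting the layer hardly changes the expectation of \eqref{G}. The derivative of this expectation with respect to the strength of the layer is a pairing of two gradients: those of the conditional expectations of the future and of the past observables. Dissipation bounds both gradients in the layer, however unstable the flow may be. We let the layer move at a speed of order $L$ along a strictly concave curve. Then, relative to the layer, the first gradient consists essentially of incoming waves and the second of outgoing waves. They are therefore almost orthogonal.

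Several ingredients are borrowed. Reflectionless absorbing layers are classical in numerical analysis \cite{Be}, and balanced viscosity and noise were used for Schr\"odinger equations in \cite{KS}. Our energy estimate combines a positive commutator in the spirit of \cite{Doi}, a moving exponential weight as in the Carleman estimates of \cite{EKPV}, and a normal form \cite{Sh}. The use of the Brascamp--Lieb inequality comes from \cite{B00}, and Gibbs measures are coupled through Langevin dynamics in \cite{BS}. Gaussian tails of space-time sup norms were used to control an exponential nonlinearity in \cite{ST}.

\section{Construction of the dynamics with a cut-off}

\subsection{Notations}
Let $\T_n=\R/2\pi n\Z$, identified with $[-\pi n,\pi n]$, where $n$ is large. Let $\Pi$ be the orthogonal projector of $L^2(\T_n;\C)$ on
$$
E_n={\rm span}\{e^{i\xi x}:\xi\in n^{-1}\Z,\ |\xi|\leq n\},
$$
and let $\Pi^\perp=1-\Pi$. The $L^2$ norm and the $L^2$ operator norm are denoted by $\|\cdot\|$. Gradients of functions on $E_n$ are taken for the real scalar product $\la\cdot,\cdot\ra$. On $E_n$ we set
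$$
\mathcal E(u)=\tfrac12\la u,Hu\ra+\int\chi F(u),\qquad d\mu_{\chi,n}=Z^{-1}e^{-\mathcal E(u)}du .
$$

\subsection{The truncated equations}
Let $a(t,x)\geq0$ be bounded, smooth in $x$ and piecewise continuous in $t$. With $W$ a cylindrical Wiener process on $L^2(\T_n;\C)$, consider on $E_n$ the equation
\begin{equation}\label{sde}
du=-\Pi\big((i+a)\nabla\mathcal E(u)\big)dt+\sqrt2\,\Pi(\sqrt a\,dW).
\end{equation}
For $a=0$ this is a Hamiltonian ODE. For $a\neq0$ we will only use it with nonlinearities whose second and third derivatives are bounded.

The generator is the sum of the Hamiltonian vector field, which is antisymmetric in $L^2(\mu_{\chi,n})$, and of an operator $\mathcal S_a$ satisfying
\begin{equation}\label{dirichlet}
\int f\,\mathcal S_ag\,d\mu_{\chi,n}=-\int\la\nabla f,a\nabla g\ra\,d\mu_{\chi,n}.
\end{equation}
Hence $\mu_{\chi,n}$ is invariant. We always consider the \emph{equilibrium solution}, for which each $u(t)$ has law $\mu_{\chi,n}$. Since $\mathcal E(\bar u)=\mathcal E(u)$, the process $\overline{u(-t)}$ has the law of the equilibrium solution with coefficient $a(-t,x)$.

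\begin{lemma}\label{moments}
Let $q\geq2$ be even, $K=1+\sup_t\|a(t)\|_{W^{1,\infty}}$ and $\Lambda_q=1+\sup_x\|\nabla^2F(u(x))\|_{L^q(\mu_{\chi,n})}$. There is an absolute constant $C$ such that
\begin{align*}
\|u(t,x)\|_{L^q(\Omega)}&\leq C\sqrt q,\\
\|u(t,x)-u(t',x')\|_{L^q(\Omega)}&\leq C\sqrt q\,K\Lambda_q\,(|t-t'|+|x-x'|)^{1/4}.
\end{align*}
\end{lemma}

\begin{proof}
If a probability measure has a log-concave density with respect to a centred Gaussian measure, then the centred absolute moments of order $q\geq1$ of any linear form are at most the Gaussian ones \cite[Theorem~5.1]{BL}. As $\mu_{\chi,n}$ is even, this gives
$$
\|\la u,f\ra\|_{L^q(\Omega)}\leq C\sqrt q\,\|f\|_{H^{-1}}.
$$
The first bound follows, and so does the second one if $t=t'$ or $|t-t'|\geq1$.

For $f\in E_n$ and $N=\la\nabla\mathcal E(u),f\ra$, an integration by parts gives $\E N^q=(q-1)\E[N^{q-2}\la f,\nabla^2\mathcal E(u)f\ra]$. Thus $\|N\|_{L^q(\Omega)}^2\leq q\Lambda_q\|f\|_{H^1}^2$.

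Let $\epsilon=|t-t'|^{1/2}\leq1$ and let $f$ be a bump of integral one at scale $\epsilon$ around $x$. Then $\|f-\delta_x\|_{H^{-1}}\leq C\epsilon^{1/2}$. Testing \eqref{sde} against $f$ and $if$, the drift contributes at most $C\epsilon^2K\sqrt{q\Lambda_q}\,\epsilon^{-3/2}$ and the noise at most $C\epsilon\sqrt{qK}\,\epsilon^{-1/2}$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cutoff}]
Two continuous solutions of \eqref{duhamel} are bounded on $[-T,T]\times{\rm supp}\,\chi$. They coincide by Gronwall's inequality for their difference in $L^2(\R)$.

Let $u_n$ be the equilibrium solution of \eqref{sde} with $a=0$, and let $u_n^{\rm lin}=e^{-itH}u_n(0)$. By \eqref{growth} and the first bound of Lemma~\ref{moments}, $\Lambda_q$ is bounded uniformly in $n$ and $\chi$. By Kolmogorov's criterion the laws of $u_n$ are tight in $C(\R^2)$, uniformly in $\chi$.

If $\chi=0$, then $u_n^{\rm lin}=u_n$ is Gaussian and its covariances are convergent Riemann sums. It converges in law to $e^{-itH}u_0$ with $u_0$ of law $\mu_0$. For general $\chi$, the law of $u_n^{\rm lin}$ is obtained by inserting the bounded, continuous, positive weight $\exp(-\int\chi F(u^{\rm lin}(0)))$ and normalising. So the same convergence holds with $u_0$ of law $\mu_\chi$.

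Let $(u,u^{\rm lin})$ be a limit point in law of $(u_n,u_n^{\rm lin})$. We have
$$
\|u_n(t)-u_n^{\rm lin}(t)\|_{L^2(\T_n)}\leq\Big|\int_0^t\|\chi\nabla F(u_n)\|\,dt'\Big|.
$$
Hence $v=u-u^{\rm lin}$ belongs to $L^\infty_{loc}(\R;L^2(\R))$. It vanishes at $t=0$ and solves $i\p_tv=Hv+\chi\nabla F(u)$, which gives \eqref{duhamel}. By uniqueness the limit point is unique, that is,
\begin{equation}\label{galerkin}
{\rm Law}(u_n)\longrightarrow\mathbf P_\chi\qquad(n\to\infty).
\end{equation}
Stationarity passes to the limit, which ends the proof.
\end{proof}

\section{The absorbing layer}

\subsection{A locality estimate}
Fix $T\geq1$ and $k\geq1$. Let $L$ be large in terms of $T,k,F$, and set
$$
\Gamma=L^\delta,\qquad\kappa=\Gamma^3/L,\qquad M=L/\Gamma^2,
$$
where $0<\delta<10^{-4}$ is a small absolute constant. From now on $C,c>0$ may depend on $T,k,F$. A constant $C_L$ may also depend on $L$, on the observables, and on an upper bound for the parameter $s$ introduced below, but not on $n$. The symbols $O(1/n)$ and $o(1)$ refer to the limit $n\to\infty$ and allow the same dependence.

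For Theorem~\ref{thm2} we need more than local observables. A sequence $\varphi=\varphi_n\in C_b^2(E_n;[-1,1])$ is \emph{admissible at scale $L$} if, for all large $n$ and all $u\in E_n$,
\begin{equation}\label{adm}
\begin{gathered}
\|\nabla\varphi(u)\|_{H^1}\leq C_L,\qquad\nabla\varphi(u)=h+r,\\
\|e^{(|x|-L/8)_+}h\|\leq e^{\Gamma^2},\qquad\|r\|\leq C_L/n .
\end{gathered}
\end{equation}
A local observable is admissible at all large scales. Theorem~\ref{thm1} will follow from the next statement.

\begin{proposition}\label{locality}
Let $\chi,\chi'$ be cut-offs supported in $[-10L,10L]$ which coincide on $[-L,L]$. Let $G$ be given by \eqref{G}, with $|t_j|\leq T$ and $\varphi_j$ admissible at scale $L$. Then the expectations of $G$ for the equilibrium solutions of \eqref{sde} with $a=0$ and cut-offs $\chi,\chi'$ differ by at most $CL^{-1/100}+o(1)$.
\end{proposition}

Until its proof is complete, $\chi$ and $G$ are as in this statement.

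\subsection{Truncation of the nonlinearity}
Write $F(z)=f(|z|)$ and let $\rho=C_0\sqrt{\log L}$, with $C_0$ large. Define $F_L(z)=f_L(|z|)$ as follows: $f_L=f$ on $[0,\rho]$, and $f_L''$ is $f''$ multiplied by a fixed smooth profile decreasing from $1$ to $0$ on $[\rho,\rho+1]$. Then $F_L$ is radial and convex, $0\leq F_L\leq F$, and by \eqref{growth}
$$
|\nabla^2F_L|+|\nabla^3F_L|\leq\Lambda,\qquad\text{where } 1\leq\Lambda\leq C_\epsilon L^\epsilon\ \text{ for every }\epsilon>0.
$$
In particular $\Lambda/\Gamma\to0$ as $L\to\infty$.

\begin{lemma}\label{trunc}
Let $u$ be the equilibrium solution of \eqref{sde} with nonlinearity $F_L$ and $\|a(t)\|_{W^{1,\infty}}\leq4\Gamma$. Then, outside an event of probability at most $\exp(-L^{1/20})$,
\begin{equation}\label{holder}
\|u\|_{C^{1/8}([-T-1,T+1]\times[-11L,11L])}\leq L^{1/32}.
\end{equation}
For $a=0$, the laws of $u|_{[-T,T]}$ for the nonlinearities $F$ and $F_L$ are at distance at most $C/L$ in total variation.
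\end{lemma}

\begin{proof}
By Lemma~\ref{moments} and Kolmogorov's criterion, the $C^{1/8}$ norm of $u$ on a unit square has $L^q(\Omega)$ norm at most $C\sqrt q\,\Gamma\Lambda$ for $q\geq32$. Thus \eqref{holder} fails with probability at most $CL\exp(-cL^{1/16}\Gamma^{-4})$.

Let $a=0$, and let $\Sigma$ be the set of data whose $F_L$-trajectory satisfies $|u|\leq\rho$ on $[-T,T]\times[-10L,10L]$. We use \eqref{holder} and the Gaussian tail of $u(t,x)$ at the points of a grid of mesh $L^{-1/2}$. If $C_0$ is large, this shows that $\Sigma^c$ has measure at most $C/L$ for the Gibbs measure of $F_L$. On $\Sigma$, the two trajectories and the two densities $e^{-\mathcal E}$ coincide. On $\Sigma^c$, the density for $F$ is the smaller one. The second claim follows.
\end{proof}

In the proof of Proposition~\ref{locality} we may therefore replace $F$ by $F_L$, and we do so.

\subsection{Definition of the layer}
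For $|t|\leq T$ let
$$
X(t)=\frac L{16}\Big(1-\frac{(t+2T)^2}{9T^2}\Big).
$$
We will only use the following properties, which $X(-t)$ shares:
\begin{equation}\label{X}
0\leq X\leq L/16,\qquad cL\leq|X'|\leq CL,\qquad X''=-L/(72T^2).
\end{equation}
Fix $\varrho\in C_c^\infty((-13,13);[0,1])$ equal to $1$ on $[-12,12]$, and define on $\T_n$
$$
\psi(y)=\varrho(13y/n)\,\kappa\int_y^\infty\varrho(y'/L)^2dy'.
$$
Then $0\leq\psi\leq26\Gamma^3$ and $\psi'(y)=-\kappa\varrho(y/L)^2+O(1/n)$, with the same error for higher derivatives. For $s\in[0,\infty]$ set
\begin{gather*}
a_+(t,x)=\Big(\Gamma^{-1}+\exp\big(s+\psi(x-X(t))-\psi(L/4)\big)\Big)^{-1},\\
a(t,x)=a_+(t,x)+a_+(t,-x),
\end{gather*}
and $a=0$ for $|t|>T$. We write $\E_s$ for the expectation of the corresponding equilibrium solution. The value $s=\infty$ gives the Hamiltonian equation.

Let $s<\infty$. We have $C_L^{-1}\leq a_+<\Gamma$. The $x$-derivatives of order $j\geq1$ of $\log a_+$ and of $\log(1-a_+/\Gamma)$ are bounded by $C_j\kappa^j$. Moreover,
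\begin{equation}\label{size}
\begin{gathered}
a_+\leq e^{-\Gamma^3/16}\ \text{ for }|x|\leq3L/16,\qquad a_+\leq e^{13\Gamma^3-s}\ \text{ for all }x,\\
a\geq1\ \text{ for }|x|\geq L/2\ \text{ if }s=0 .
\end{gathered}
\end{equation}
Let $b=\sqrt{a_+}$ and $\beta=\p_xb/b$. Then $\p_tb=-X'\beta b$ and
$$
\beta=\alpha^2+O(1/n),\qquad\alpha=(\kappa/2)^{1/2}\varrho\big((x-X)/L\big)(1-a_+/\Gamma)^{1/2}.
$$
Since $\kappa M=\Gamma$, we have
\begin{equation}\label{coercive}
2M\alpha^2\leq\Gamma\ \text{ for all }x,\qquad2M\alpha^2+a_+=\Gamma\ \text{ for }|x|\leq11L .
\end{equation}

\subsection{The adjoint equation}
Set $A=a-i$ and $d(x)=(|x|-L/2)_+$. Let $V(t,x)$ be a measurable field of real symmetric $2\times2$ matrices with $0\leq V\leq\Lambda$. The adjoint of the linearisation of \eqref{sde} has the form
\begin{equation}\label{adjoint}
\dot z=\Pi(H+V)\Pi(Az),\qquad z\in E_n.
\end{equation}
The right-hand side is $(H+V)(Az)+e$, where
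\begin{equation}\label{projerror}
e=-\Pi^\perp(H+V)(Az)-\Pi V\Pi^\perp(Az),\qquad\|e\|_{H^{-1}}\leq C_Ln^{-1}\|z\|_{H^2}.
\end{equation}

\begin{lemma}\label{adjlemma}
Let $s<\infty$ and let $z$ solve \eqref{adjoint} on $[-T,t']$, $t'\leq T$, with $z(t')=z'$. Then
$$
\|z(t)\|\leq e^{C\Lambda\Gamma}\|z'\|,\qquad\sup_t\|z(t)\|_{H^1}^2+\int_{-T}^{t'}\|z\|_{H^2}^2dt\leq C_L\|z'\|_{H^1}^2.
$$
If $s=0$ and $z'=h'+r'$, then $z(t)=h(t)+r(t)$ with
$$
\|e^dh(t)\|\leq e^{C\Lambda\Gamma}\|e^dh'\|,\qquad\|r(t)\|\leq C_L\big(\|r'\|+n^{-1}\|z'\|_{H^1}\big).
$$
\end{lemma}

\begin{proof}
Since $|\p_x^2a|\leq a$, every $f\in H^1$ satisfies
\begin{equation}\label{parabolic}
2\la f,H(Af)\ra=\int2a|\p_xf|^2+(2a-\p_x^2a)|f|^2\geq C_L^{-1}\|f\|_{H^1}^2.
\end{equation}
The terms containing $V$ have norm at most $C\Lambda\Gamma$ on $L^2$. Integrating backward in time gives the first bound. The second follows from
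$$
\tfrac d{dt}\la z,Hz\ra\geq(\min a)\|Hz\|^2-C_L\|z\|_{H^1}^2.
$$

Let $h$ solve the backward parabolic equation $\dot h=(H+V)(Ah)$ on $\T_n$ with $h(t')=h'$. The bound on $r=z-h$ follows from \eqref{projerror}, \eqref{parabolic} and the second bound. Finally let $\omega=e^{2d}$. We have $|\p_x\omega|\leq2\omega$ and $|\p_xa|\leq a$. By \eqref{size}, $|A|\leq2a$ on the support of $\p_x\omega$. Therefore
$$
\frac d{dt}\int\omega|h|^2\geq\int\omega\big(2a|\p_xh|^2-Ca|h||\p_xh|-C\Lambda\Gamma|h|^2\big)\geq-C\Lambda\Gamma\int\omega|h|^2,
$$
which gives the bound on $h$.
\end{proof}

We now introduce the two gradients. For $|t|\leq T$ let
\begin{align*}
g_t(v)&=\E_s\Big[\prod_{t_j>t}\varphi_j(u(t_j))\,\Big|\,u(t)=v\Big],&\zeta_t&=\nabla g_t(u(t)),\\
g_t^*(v)&=\E_s\Big[\prod_{t_j<t}\varphi_j(u(t_j))\,\Big|\,u(t)=v\Big],&\zeta_t^*&=\nabla g_t^*(u(t)).
\end{align*}
The noise is additive and the drift has bounded first and second derivatives, so $g_t,g_t^*\in C_b^2(E_n)$. By time reversal, $\overline{\zeta^*_{-t}}$ is the process $\zeta$ associated with the curve $X(-t)$ and the admissible observables $v\mapsto\varphi_j(\bar v)$ at times $-t_j$. Every estimate for $\zeta$ thus has a counterpart for $\zeta^*$.

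Let $V=\chi\nabla^2F(u)$ and let $\mathcal F_t$ be the filtration of $u$. Let $z_j$ solve \eqref{adjoint} with $z_j(t_j)=\nabla\varphi_j(u(t_j))$. Differentiating the stochastic flow, we get
\begin{equation}\label{rep}
\zeta_t=\E_s\Big[\sum_{t_j>t}z_j(t)\prod_{t_l>t,\ l\neq j}\varphi_l(u(t_l))\,\Big|\,\mathcal F_t\Big].
\end{equation}
The same formula, for the solution starting from $v$ at time $t$, gives $\nabla g_t(v)$. Since $V$ is adapted, between consecutive times $t_j$ we have
\begin{equation}\label{bsde}
d\zeta=\Pi(H+V)\Pi(A\zeta)\,dt+d(\text{martingale}).
\end{equation}
On these intervals $g_t(u(t))$ is a martingale with values in $[-1,1]$ and quadratic variation $2\|\sqrt a\,\zeta_t\|^2dt$. Together with Lemma~\ref{adjlemma}, this yields, for large $n$,
\begin{equation}\label{apriori}
\E_s\int_{-T}^T\|\sqrt a\,\zeta_t\|^2dt\leq k,\qquad\|\zeta_t\|\leq e^{2\Gamma^2},\qquad\E_s\int_{-T}^T\|\zeta_t\|_{H^2}^2dt\leq C_L.
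\end{equation}
Finally, Duhamel's formula for the transition operators and \eqref{dirichlet} give
\begin{equation}\label{derivative}
\p_s\,\E_sG=-\int_{-T}^T\E_s\la\zeta_t^*,(\p_sa)\zeta_t\ra\,dt .
\end{equation}

\section{Energy estimate for the outgoing waves}

Let $\gamma(y)=\exp(-\vartheta(y)/(1-y))$ for $y<1$ and $\gamma(y)=0$ for $y\geq1$. Here $\vartheta$ is smooth and nondecreasing, equal to $0$ for $y\leq-2$ and to $1$ for $y\geq-3/2$. Let $\gamma_1$ be smooth and supported in $[-3/2,1]$, with $0\leq\gamma_1\leq\gamma$ and $\gamma_1=\gamma$ on $[-1,1]$. Then
\begin{equation}\label{symbols}
-\gamma\gamma'\geq c\gamma_1^2,\qquad-y\gamma(y)^2\geq\gamma(y)^2-2\gamma_1(y)^2.
\end{equation}
With $D=-i\p_x$, the operator $Y=2D-X'(t)$ is the group velocity relative to the layer. Set
$$
Q=\gamma(-Y/M),\qquad Q_1=\gamma_1(-Y/M).
$$
The purpose of this section is to prove the following estimate.

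\begin{proposition}\label{outgoing}
Let $s<\infty$, $\eta_t=b\zeta_t$ and $\eta_t^*=b\zeta_t^*$. Then, uniformly for $|t|\leq T$,
$$
\E_s\|\gamma(-Y/M)\eta_t\|^2+\E_s\|\gamma(Y/M)\eta_t^*\|^2\leq CL^{-1/40}+o(1).
$$
\end{proposition}

\subsection{Commutators}
We write $O_*(L^{-m})$ for a number, a function or an operator bounded by $C\Gamma^{C_1}L^{-m}$, where $C_1$ is an absolute constant independent of $\delta$. For instance $\kappa/M=O_*(L^{-2})$.

Let $P=\phi(\pm Y/M)$ with $\phi'\in C_c^\infty$. The derivative of its symbol can be written as $\int m(y)e^{iy\xi}dy$ with $\|m^{(j)}\|_{L^1}\leq C_jL^j/M$. On the Fourier side one checks that
$$
[P,f]=\int_0^1\int_\R m(y)\,e^{i\sigma yD}(Df)e^{i(1-\sigma)yD}\,dy\,d\sigma .
$$
This formula can be iterated. A factor $\p_x$ on either side is handled by an integration by parts in $y$. Thus, if $\|\p_x^jf\|_{L^\infty}\leq C_jK\lambda^j$ for all $j\geq1$ and some $\lambda\leq L$, then for $j,l\in\{0,1\}$
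\begin{equation}\label{comm}
\|\p_x^j[P,f]\p_x^l\|\leq CKL^{j+l}\frac\lambda M,\qquad\|\p_x^j[P,[P,f]]\p_x^l\|\leq CKL^{j+l}\frac{\lambda^2}{M^2}.
\end{equation}

\subsection{The modified energy}
Let $\widetilde V(t)$ be obtained by averaging $V=\chi\nabla^2F(u)$ over $[t-1/L,t]$ and convolving in $x$ with a nonnegative mollifier at scale $L^{-1/2}$. It is adapted and supported in $|x|\leq11L$, and
$$
0\leq\widetilde V\leq\Lambda,\qquad|\p_x^j\widetilde V|\leq C_j\Lambda L^{j/2},\qquad|\p_t\widetilde V|\leq2\Lambda L .
$$
On the event \eqref{holder},
\begin{equation}\label{VV}
\|V-\widetilde V\|_{L^\infty}\leq C\Lambda L^{-1/32}.
\end{equation}

Write $\widetilde Vw=V_1w+V_2\bar w$, with $V_1$ real. The part $V_2\bar w$ exchanges incoming and outgoing waves, and we remove it by a normal form. Let $Q^\flat$ be the multiplier whose symbol is that of $Q$ evaluated at $-\xi$, so that $Q\bar f=\overline{Q^\flat f}$. Let $R=Q^\flat-Q$. Since $|X'|\geq cL\gg M$, the symbol of $R$ vanishes for $|\xi|\leq cL$. Set
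$$
B(f,g)={\rm Re}\int\overline{V_2}\,(Qf)\,(RH^{-1}g),\qquad\|f\|_-=\|(L^2+D^2)^{-1/2}f\|.
$$
Since $|\p_xV_2|\leq C\Lambda L$, there is a constant $C_2$ such that
\begin{equation}\label{Bbound}
|B(f,g)|\leq C_2\Lambda\|f\|_-\|g\|_- .
\end{equation}
Our energy is the quadratic form
$$
\K_t(\eta)=\|Q\eta\|^2-B(\eta,\eta)+2C_2\Lambda\|\eta\|_-^2 .
$$
It is comparable to $\|Q\eta\|^2+\Lambda\|\eta\|_-^2$, and in particular it is nonnegative. We denote by $\K_t(\cdot,\cdot)$ the associated symmetric bilinear form.

Apart from the error \eqref{projerror}, the drift of $\eta=b\zeta$ is $\M\eta$, where
\begin{equation}\label{M}
\begin{split}
\M&=-X'\beta+b(H+V)Ab^{-1}\\
&=(H+\beta\p_x+\p_x\beta-\beta^2+V)A-X'\beta .
\end{split}
\end{equation}
In such formulas, functions stand for multiplication operators and products for compositions.

\begin{lemma}\label{energy}
For $\eta\in H^2(\T_n)$,
\begin{multline*}
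(\p_t\K_t)(\eta)+2\K_t(\eta,\M\eta)\\
\geq-\big(L^{-1/3}+C\Gamma\|V(t)-\widetilde V(t)\|_{L^\infty}\big)\|\eta\|^2-o(1)\|\eta\|_{H^1}^2 .
\end{multline*}
\end{lemma}

\begin{proof}
Assume that $\|\eta\|=1$. The form $\K_t$ is bounded on $L^2$ by $C$. We may therefore replace $V$ by $\widetilde V$ in $\M$, at the cost of the second error term. We treat the three parts of $\K_t$ in turn.

\textbf{Step 1: the term $\|Q\eta\|^2$.} We have
$$
-i(\beta\p_x+\p_x\beta)-X'\beta=\tfrac12(\beta Y+Y\beta),\qquad\tfrac12(\alpha^2Y+Y\alpha^2)=\alpha Y\alpha .
$$
Hence, up to an operator of norm $O(1/n)$ from $H^1$ to $L^2$,
$$
\M=-iH+\alpha Y\alpha-\p_xa\p_x+\nu\p_x+a+\widetilde VA+O_*(L^{-2}).
$$
Here $\nu=2\beta a-a_x$ is real and $|\p_x^j\nu|\leq C_j\Gamma\kappa^{j+1}$. We need a lower bound for $2\la Q\eta,\dot Q\eta\ra+2\la Q^2\eta,\M\eta\ra$. The operator $-iH$ does not contribute.

By the concavity in \eqref{X} and by \eqref{symbols},
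\begin{equation}\label{e1}
2\la Q\eta,\dot Q\eta\ra\geq c\Gamma^2\|Q_1\eta\|^2 .
\end{equation}
For the transport term, \eqref{comm}, \eqref{symbols} and \eqref{coercive} give
\begin{equation}\label{e2}
\begin{split}
2\la Q^2\eta,\alpha Y\alpha\eta\ra&=2\la YQ^2\alpha\eta,\alpha\eta\ra+O_*(L^{-2})\\
&\geq2M\|Q\alpha\eta\|^2-4M\|Q_1\alpha\eta\|^2+O_*(L^{-2})\\
&\geq2M\|\alpha Q\eta\|^2-2\Gamma\|Q_1\eta\|^2+O_*(L^{-2}).
\end{split}
\end{equation}
The negative term is absorbed by \eqref{e1}.

For the viscous term we use $Q^2a+aQ^2=2QaQ+[Q,[Q,a]]$ and \eqref{comm}:
$$
2\la Q^2\eta,-\p_xa\p_x\eta\ra=2\|\sqrt a\,\p_xQ\eta\|^2+O_*(L^{-2}).
$$
Next,
\begin{gather*}
2\la Q^2\eta,\nu\p_x\eta\ra=-\int\nu_x|Q\eta|^2+2\la Q\eta,[Q,\nu]\p_x\eta\ra=O_*(L^{-2}),\\
2\la Q^2\eta,a\eta\ra=2\|\sqrt a\,Q\eta\|^2+O_*(L^{-2}).
\end{gather*}

Finally, by \eqref{comm} with $\lambda=L^{1/2}$, we have in $L^2$
$$
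Q\big(\widetilde V(A\eta)\big)=\widetilde V(AQ\eta)+V_2\bar A\,\overline{R\eta}+O_*(L^{-1/2}).
$$
Since $a\widetilde V\geq0$,
$$
2\la Q\eta,\widetilde V(AQ\eta)\ra\geq-2\Lambda\int_{|x|\leq11L}|Q\eta|^2.
$$
By \eqref{coercive} and $2\Lambda\leq\Gamma$, this is absorbed by $2M\|\alpha Q\eta\|^2+2\|\sqrt a\,Q\eta\|^2$. Altogether, the contribution of $\|Q\eta\|^2$ is at least
$$
2J+O_*(L^{-1/2})-o(1)\|\eta\|_{H^1}^2,\qquad J={\rm Re}\int\overline{V_2}\,A\,(Q\eta)(R\eta).
$$

\textbf{Step 2: the normal form.} Write $\M=HA+\M_1$. By \eqref{M}, $\|\M_1\eta\|_-=O_*(L^{-1})$. By \eqref{Bbound}, $\M_1$ contributes $O_*(L^{-2})$ to the derivative of $B(\eta,\eta)$. The time derivatives of $V_2$, $Q$ and $R$ contribute $O_*(L^{-1})$. Moreover,
$$
B(\eta,HA\eta)={\rm Re}\int\overline{V_2}\,(Q\eta)\,R(A\eta)=J+O_*(L^{-2}).
$$
Since $\|[H,\overline{V_2}]RH^{-1}\|=O_*(L^{-1/2})$, we also have
$$
B(HA\eta,\eta)={\rm Re}\int Q(A\eta)\,H\big(\overline{V_2}RH^{-1}\eta\big)=J+O_*(L^{-1/2}).
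$$
Thus $-B(\eta,\eta)$ contributes $-2J+O_*(L^{-1/2})$, and $J$ cancels.

\textbf{Step 3: the term $\|\eta\|_-^2$.} Again $\M_1$ contributes $O_*(L^{-2})$. Let
$$
Z=H(L^2+D^2)^{-1}=1-(L^2-1)(L^2+D^2)^{-1}\geq0.
$$
The explicit kernel of $(L^2+D^2)^{-1}$ gives $\|[Z,f]\|\leq CL^{-1}\|f_x\|_{L^\infty}$. Hence $HA$ contributes
$$
2\la Z\eta,a\eta\ra=2\la Z\sqrt a\,\eta,\sqrt a\,\eta\ra+O_*(L^{-2}),
$$
and the first term on the right is nonnegative.

We add the three contributions and fix $\delta$ so small that the total error $O_*(L^{-1/2})$ is at most $L^{-1/3}$. This proves Lemma~\ref{energy}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{outgoing}]
We apply It\^o's formula to $\K_t(\eta_t)$, using \eqref{bsde}. The form $\K_t$ is adapted, Lipschitz in $t$ and nonnegative, so the quadratic variation term is nonnegative. The operator associated with $\K_t$ is bounded on $H^1$ by $C_L$. By \eqref{apriori}, the error \eqref{projerror} therefore contributes $o(1)$. For $t<t'$ between two consecutive times $t_j$, Lemma~\ref{energy} gives
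\begin{multline*}
\E_s\K_t(\eta_t)\leq\E_s\K_{t'}(\eta_{t'})\\
+\E_s\int_t^{t'}\big(L^{-1/3}+C\Gamma\|V-\widetilde V\|_{L^\infty}\big)\|\eta\|^2+o(1).
\end{multline*}
On the event \eqref{holder} we use \eqref{VV} and the first bound in \eqref{apriori}. This contributes at most $C\Gamma\Lambda L^{-1/32}$. On the complement we use the second bound in \eqref{apriori}. This contributes at most $C\Gamma^3\exp(4\Gamma^2-L^{1/20})$. Both quantities are at most $CL^{-1/40}$.

When a time $t_j$ is crossed backward, $\zeta$ is multiplied by a scalar of modulus at most $1$, and $\nabla\varphi_j$ times such a scalar is added. By \eqref{adm} and \eqref{size},
$$
\K_{t_j}(b\nabla\varphi_j)\leq C\|b\nabla\varphi_j\|^2\leq Ce^{2\Gamma^2}\big(e^{-\Gamma^3/16}+\Gamma e^{-L/8}\big)+o(1)\leq L^{-1}+o(1).
$$
Since $\zeta_T=0$, we conclude that
\begin{equation}\label{Kbound}
\E_s\K_t(\eta_t)\leq CL^{-1/40}+o(1),\qquad|t|\leq T.
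\end{equation}
This is the bound for $\eta$. Time reversal changes $X'$ into $-X'$, and complex conjugation changes $\xi$ into $-\xi$. Together they change $Y$ into $-Y$, which gives the bound for $\eta^*$.
\end{proof}

\section{Unique limit of the cut-off dynamics: proof of Theorem~\ref{thm1}}

\subsection{Insertion of the layer}

\begin{proposition}\label{insertion}
We have $|\E_0G-\E_\infty G|\leq CL^{-1/100}+o(1)$.
\end{proposition}

\begin{proof}
We use \eqref{derivative}. By the reflection $x\mapsto-x$, it suffices to consider the contribution of $\p_sa_+=-mb^2$, where $m=1-a_+/\Gamma\in[0,1]$. This contribution is $\int\E_s\la\eta_t^*,m\eta_t\ra dt$.

Let $P=\phi(Y/M)$, where $\phi$ increases smoothly from $0$ to $1$ on $[-1/2,1/2]$. Then $\phi(y)\leq C\gamma(-y)$ and $1-\phi(y)\leq C\gamma(y)$. By \eqref{comm},
$$
\la\eta^*,m\eta\ra=\la\eta^*,mP\eta\ra+\la(1-P)\eta^*,m\eta\ra+O_*(L^{-2})\|\eta^*\|\|\eta\|.
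$$
Proposition~\ref{outgoing}, the first bound in \eqref{apriori} and the Cauchy--Schwarz inequality yield
$$
|\p_s\E_sG|\leq CL^{-1/80}+o(1),\qquad\text{uniformly for }0\leq s\leq14\Gamma^3 .
$$
For $s\geq14\Gamma^3$, \eqref{size} and the second bound in \eqref{apriori} give
$$
|\p_s\E_sG|\leq C\exp(13\Gamma^3+4\Gamma^2-s).
$$
For fixed $n$, $\E_sG\to\E_\infty G$ as $s\to\infty$. Since $\Gamma^3L^{-1/80}\leq L^{-1/100}$, integration in $s$ proves the proposition.
\end{proof}

\subsection{Change of the cut-off behind the layer}

\begin{proof}[Proof of Proposition~\ref{locality}]
By Lemma~\ref{trunc} and Proposition~\ref{insertion}, it is enough to compare the two systems for $s=0$. Let $\mathcal E'$ be the energy with cut-off $\chi'$. For $u,u'\in E_n$ and $w=u-u'$,
$$
\nabla\mathcal E(u)-\nabla\mathcal E'(u')=Hw+\Pi(Vw+f),
$$
where now
$$
V=\chi\int_0^1\nabla^2F(u'+\sigma w)\,d\sigma,\qquad f=(\chi-\chi')\nabla F(u').
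$$
We have $0\leq V\leq\Lambda$, and $f$ is supported in $L\leq|x|\leq10L$. If $u'$ has law $\mu_{\chi',n}$, then $\E\|f\|^2\leq C\Lambda^2L$.

We first couple the two Gibbs measures. Run $du=-\nabla\mathcal E(u)dt+\sqrt2\,\Pi dW$ and the same equation for $\mathcal E'$, with the same noise. By time averaging, the pair has a stationary law with marginals $\mu_{\chi,n}$ and $\mu_{\chi',n}$. Under this law,
$$
\E\la\omega w,Hw+\Pi(Vw+f)\ra=0
$$
for every real Lipschitz weight $\omega$. The choice $\omega=1$ gives $\E\|w\|_{H^1}^2\leq\E\|f\|^2$. For $\omega=e^{-d}$ we have $\la\omega w,Hw\ra\geq\frac34\int\omega|w|^2$ and $\|\Pi^\perp(\omega w)\|\leq Cn^{-1}\|w\|_{H^1}$. Hence
\begin{equation}\label{coupling}
\E\int e^{-d}|w|^2\leq C\,\E\int e^{-d}|f|^2+o(1)\leq C\Lambda^2Le^{-L/2}+o(1).
\end{equation}

Now let $u,u'$ solve \eqref{sde} with $s=0$, with cut-offs $\chi,\chi'$ and the same noise, starting from this coupling at time $-T$. Then
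$$
\dot w=-\Pi(i+a)\Pi\big((H+V)w+f\big).
$$
We have $\varphi_j(u(t_j))-\varphi_j(u'(t_j))=\la z',w(t_j)\ra$, where $z'$ is an average of values of $\nabla\varphi_j$. Thus $z'$ satisfies the bounds \eqref{adm}. Let $z$ solve \eqref{adjoint} with $z(t_j)=z'$. Then
$$
\la z',w(t_j)\ra=\la z(-T),w(-T)\ra-\int_{-T}^{t_j}\la\Pi(Az),f\ra\,dt .
$$
By Lemma~\ref{adjlemma}, $z=h+O(1/n)$ and $\Pi(Az)=Ah+O(1/n)$ in $L^2$, with $\|e^dh\|\leq e^{2\Gamma^2}$. Using \eqref{coupling} and the support of $f$, we obtain
$$
\E\,|\varphi_j(u(t_j))-\varphi_j(u'(t_j))|\leq e^{-L/8}+o(1).
$$
Summing over $j$ ends the proof of Proposition~\ref{locality}.
\end{proof}

\subsection{Passage to the limit}
We return to the original nonlinearity $F$.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $G$ be a product of local observables and let $L$ be large. By \eqref{galerkin}, Proposition~\ref{locality} gives $|\mathbf E_\chi G-\mathbf E_{\chi'}G|\leq CL^{-1/100}$ for $\chi,\chi'$ as in its statement.

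Let $\theta_L(x)=\min(1,(L+1-|x|)_+)$. Suppose that the cut-off $\chi$ equals $1$ on $[-L,L]$, and set $\chi^j=\min(\chi,\theta_{2^jL})$. Then $\chi^0=\theta_L$, and $\chi^j=\chi$ for large $j$. The pair $\chi^j,\chi^{j+1}$ satisfies the assumptions at scale $2^jL$. Therefore
$$
|\mathbf E_\chi G-\mathbf E_{\theta_L}G|\leq C\sum_{j\geq0}(2^jL)^{-1/100}\leq CL^{-1/100}.
$$
So $\mathbf E_{\chi_m}G$ converges to a limit independent of the sequence, at the rate \eqref{rate}.

The family $(\mathbf P_\chi)$ is tight, because the bounds of Lemma~\ref{moments} are uniform in $\chi$. The products $G$ determine a probability measure on $C(\R^2)$. This proves the weak convergence to a measure $\mathbf P$.

For each test function, the weak form of \eqref{nls} defines a closed subset of $C(\R^2)$. It has full $\mathbf P_{\chi_m}$-measure for large $m$, and hence full $\mathbf P$-measure. A countable dense family of test functions shows that \eqref{nls} holds almost surely. Stationarity in time and the law of $u(t)$ pass to the limit. Finally, the cut-offs $\chi_m(\cdot-y)$ give the same limit as $\chi_m$, so $\mathbf P$ is invariant under space translations.
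\end{proof}

\section{The Markov property: proof of Theorem~\ref{thm2}}

Fix $T\geq1$ and a product $G_+$ of local observables at times in $(0,T]$. Let $G_-$ denote an arbitrary product of local observables at times in $[-T,0]$. Let $\mathcal Y=L^2(\R,e^{-2|x|}dx)$.

\begin{lemma}\label{markov}
For each large $L$ there is a Lipschitz function $g^L:\mathcal Y\to[-1,1]$, independent of $G_-$, such that for every $G_-$
$$
\lim_{L\to\infty}\mathbf E\big[G_-\,g^L(u(0))\big]=\mathbf E[G_-G_+].
$$
\end{lemma}

\begin{proof}
\textbf{Step 1: removal of the layer in the past.} Take $\chi=\theta_{8L}$, the nonlinearity $F_L$ and $G=G_-G_+$. Use the layer with parameter $0$ for $t\geq0$ and with parameter $s$ for $t<0$. The bounds \eqref{apriori} are unchanged, and \eqref{derivative} holds with the integral restricted to $t<0$. The estimate for $\eta^*$ at negative times is also unchanged.

In the proof of \eqref{Kbound} there is one new jump. When $t=0$ is crossed backward, $\eta$ is multiplied by the ratio $m$ of the two weights $b$. It satisfies $0<m\leq1$ and $|\p_x^jm|\leq C_j\kappa^j$. Hence $\|m\eta\|_-\leq C\|\eta\|_-$. Writing $\eta=(L+\p_x)f$ with $\|f\|=\|\eta\|_-$ and using \eqref{comm}, we also get
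$$
\|Q(m\eta)\|\leq\|Q\eta\|+C\|\eta\|_-.
$$
Thus $\K_0(m\eta)\leq C\K_0(\eta)$, and \eqref{Kbound} remains true. The proof of Proposition~\ref{insertion} now shows that sending $s$ from $0$ to $\infty$ changes the expectation of $G$ by at most $CL^{-1/100}+o(1)$.

Let $g_n(v)$ be the conditional expectation of $G_+$ given $u(0)=v$, for the layer with parameter $0$. We combine the last bound with Proposition~\ref{insertion} and Lemma~\ref{trunc}. For the equation \eqref{sde} with $a=0$, nonlinearity $F$ and cut-off $\theta_{8L}$, this gives
\begin{equation}\label{approxmarkov}
\big|\E[G_-G_+]-\E[G_-\,g_n(u(0))]\big|\leq CL^{-1/100}+o(1).
\end{equation}

\textbf{Step 2: enlargement of the cut-off.} By \eqref{rep} and Lemma~\ref{adjlemma}, for every $v\in E_n$,
\begin{equation}\label{gn}
\|\nabla g_n(v)\|_{H^1}\leq C_L,\quad\nabla g_n(v)=h+r,\quad\|e^dh\|\leq e^{\Gamma^2},\quad\|r\|\leq C_L/n .
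\end{equation}
So $g_n$ is admissible at every scale $L'\geq8L$. We apply Proposition~\ref{locality} to both terms of \eqref{approxmarkov} at the scales $8L,16L,\dots$, and sum the errors. It follows that \eqref{approxmarkov} holds for all the cut-offs $\theta_{2^jL}$, $j\geq3$, with $C$ independent of $j$.

\textbf{Step 3: passage to the limit.} By \eqref{gn},
$$
|g_n(v)-g_n(v')|\leq C_L\|v-v'\|_{\mathcal Y}+C_Ln^{-1}\|v-v'\|_{L^2(\T_n)}.
$$
The ball $\mathcal B_n=\{v\in E_n:\|v\|\leq n^{3/4}\}$ has Gibbs measure $1-o(1)$, by Lemma~\ref{moments}. On this ball, $g_n$ differs by at most $2C_Ln^{-1/4}$ from
$$
\tilde g_n(w)=\min\Big(1,\inf_{v\in\mathcal B_n}\big(g_n(v)+C_L\|w-v\|_{\mathcal Y}\big)\Big).
$$
The functions $\tilde g_n:\mathcal Y\to[-1,1]$ are $C_L$-Lipschitz. Along a subsequence they converge, uniformly on compact sets, to a Lipschitz function $g^L$.

Since $\sup_x\E|u(0,x)|^2$ is uniformly bounded, the convergences in \eqref{galerkin} and in Theorem~\ref{thm1} hold jointly with that of $u(0)$ in $\mathcal Y$. We let $n\to\infty$ and then $j\to\infty$ in \eqref{approxmarkov}. For large $L$ this gives
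$$
\big|\mathbf E[G_-G_+]-\mathbf E[G_-\,g^L(u(0))]\big|\leq CL^{-1/100},
$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $g$ be a weak limit point of $g^L$ in $L^2(\mu)$ as $L\to\infty$. By Lemma~\ref{markov},
$$
\mathbf E[G_-G_+]=\mathbf E[G_-\,g(u(0))]\qquad\text{for all }G_-.
$$
The products $G_-$ form a multiplicative class generating $\sigma(u(t):-T\leq t\leq0)$. Hence the conditional expectation of $G_+$ with respect to this $\sigma$-algebra equals $\mathbf E[G_+\,|\,u(0)]$. Since $T$ and $G_+$ are arbitrary, this is the Markov property at time $0$. Stationarity gives it at every time, and the semigroup property of $P_t$ follows.
\end{proof}

\end{document}
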